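\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\title{The Flash Process of Relativistic GRW Theory\\ in an Arbitrary External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hil}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\val}{\boldsymbol{\alpha}}
\newcommand{\vom}{\boldsymbol{\omega}}
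\newcommand{\vdel}{\boldsymbol{\delta}}
\newcommand{\scp}[2]{\langle #1|#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\newenvironment{proof}{\noindent\textit{Proof. }}{\hfill$\square$\medskip}
\newenvironment{proofthm}[1]{\noindent\textit{Proof of Theorem \ref{#1}. }}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
In the relativistic Ghirardi--Rimini--Weber theory with flash ontology, collapses take place on hyperboloids. Tumulka proved that the flash process exists if the external potential is static and $O(|\vx|^{-4-\xi})$ for some $\xi>0$, and he conjectured that the potential may depend on time. We prove that the process exists and is unique for every smooth potential, once sequences of flashes are allowed to end. They never end precisely when the Dirac evolution to hyperboloids is unitary. We show that this is the case if $\int^\infty \dd t/(1+w(t))^2=\infty$, where $w(t)$ is the greatest work that the field can do up to time $t$ along a timelike curve near the light cone. The magnetic field is unrestricted, and the bound on $w$ is best possible. Among power laws, the thresholds are growth like $|\vx|^{1/2}$ for static potentials and decay like $t^{-1/2}$ for homogeneous electric fields. In a constant electric field the flashes can cease.
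\end{abstract}

\tableofcontents

\section{Introduction}

Our topic is the existence of the point process underlying rGRWf, the relativistic collapse theory that Tumulka \cite{Tum06} built from the model of Ghirardi, Rimini, and Weber \cite{GRW86} and Bell's flash ontology \cite{Bell87}. In this theory each flash lies on a hyperboloid at random timelike distance from the preceding flash with the same label, and the collapse is carried out on that hyperboloid. A hyperboloid is not a Cauchy surface, so part of the wave function may miss it and run off to null infinity. The theory as originally formulated requires that this does not happen, in other words that the Dirac evolution to hyperboloids is unitary.

Tumulka conjectured unitarity for a large class of potentials \cite[Sec.~3.4]{Tum06}. He proved it, together with the existence of the process, for smooth potentials that are static in some frame and $O(|\vx|^{-4-\xi})$ with $\xi>0$ \cite[Thm.~7]{Tum09}. There he added the conjecture that time dependence can be allowed. To our knowledge this has remained the best existence theorem in an external field. Unitarity is still an assumption in the interacting model \cite{Tum20}, and the recent results on general achronal surfaces in \cite{CDM26} concern the free Dirac equation. Further related work is discussed in Section~\ref{sec:other}.

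We prove the conjecture and determine how far it extends.
\begin{itemize}
\item For \emph{every} smooth potential, Tumulka's formula for the joint distribution of the flashes defines a unique process of finite or infinite sequences, governed by a positive-operator-valued measure (POVM). The sequences are almost surely infinite for all initial data if and only if the evolution to hyperboloids is unitary (Theorem~\ref{thm:exist}).
\item The evolution is unitary if, for every $R>0$,
\begin{equation}\label{osgood}
\int_0^\infty \frac{\dd t}{(1+w_R(t))^2}=\infty\,,
\end{equation}
where $w_R(t)$ is the greatest work done by the field up to time $t$ along a timelike curve within distance $R$ of the light cone (Theorem~\ref{thm:work}). The condition is gauge invariant and does not involve the magnetic field. Under the hypothesis of \cite{Tum09}, $w_R$ is bounded.
\item No weaker bound on the growth of $w_R$ suffices, even for static potentials (Theorem~\ref{thm:sharp}). In particular, unitarity fails in a constant electric field.
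\end{itemize}
The second result extends to a class of static curved space-times, with no condition on the curvature (Theorem~\ref{thm:static}).

\subsection{Physical Motivation}

A classical particle of mass $m$ and kinetic energy $\mathcal{E}$ (rest energy included) has a speed $v$ with $1-v\geq m^2/2\mathcal{E}^2$. To miss a hyperboloid it must stay within a bounded distance of a light front forever, which requires $\int \dd t/\mathcal{E}(t)^2<\infty$. Since $\mathcal{E}$ grows only by the work done on the particle, \eqref{osgood} rules this out. The idea that escape should cost infinite energy appears already in \cite[Sec.~3.4]{Tum06}.

This reasoning does not apply directly to a wave function, because the Dirac current can be lightlike in a state of finite energy. Our proof has two steps. First, we bound the kinetic energy of the wave function by the classical work, using Bohmian trajectories and polarization. Second, we replace the relation between speed and energy by a version of the Gordon decomposition, integrated over a neighborhood of the light cone.

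\section{The Dirac Evolution to Hyperboloids}
\label{sec:dirac}

We use units $\hbar=c=1$, write points of Minkowski space-time $M$ as $x=(t,\vx)$, and put
\[
r=|\vx|\,,\qquad \vn=\nabla r\,,\qquad u=t-r\,.
\]
The retarded time $u$ is nondecreasing along causal curves. A \emph{potential} is any pair of smooth functions $V:M\to\R$ and $\va:M\to\R^3$; up to signs, these are the components of $eA_\mu$. The electric force is $\vE=-\nabla V-\partial_t\va$. The Dirac equation with mass $m>0$ is
\begin{equation}\label{Dirac}
\cL\psi:=D_t\psi+\val\cdot\vD\psi+\ii m\beta\psi=0\,,\qquad
D_t=\partial_t+\ii V\,,\quad \vD=\nabla-\ii\va\,,
\end{equation}
where $\alpha^1,\alpha^2,\alpha^3,\beta$ are anticommuting Hermitian $4\times4$ matrices with square $I$.

This system is symmetric hyperbolic. For $C_c^\infty$ data at any time it has a unique smooth global solution, which is supported in the union of the causal future and past of the support of the data (see, e.g., \cite[Sec.~5]{Bar15}). We call these solutions \emph{regular} and write $\psi_t=\psi(t,\cdot)$. For smooth $\chi$ and $\phi$,
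\begin{equation}\label{green}
\partial_t(\chi^*\phi)+\nabla\cdot(\chi^*\val\phi)=(\cL\chi)^*\phi+\chi^*\cL\phi\,.
\end{equation}
Thus the current $\rho=|\psi|^2$, $\vj=\psi^*\val\psi$ of a regular solution is conserved, and the evolution extends unitarily to $\Hil_0=L^2(\R^3,\C^4)$. Note that $|\vj|\leq\rho$.

Let $h:\R^3\to\R$ be 1-Lipschitz. Let $\Hil_h$ be the Hilbert space of measurable $\varphi:\R^3\to\C^4$ with
\[
\|\varphi\|_h^2=\int\dd^3\vx\;\varphi^*(1-\val\cdot\nabla h)\varphi<\infty\,,
\]
modulo those of norm zero. The subspace $C_c^\infty$ is dense in it. The restriction of $\psi$ to the graph of $h$ is $\psi|_h(\vx)=\psi(h(\vx),\vx)$, and $\|\psi|_h\|_h^2$ is the flux of $(\rho,\vj)$ through the graph. If the graph is a smooth spacelike surface $\Sigma$, then $\Hil_h$ is the space $\Hil_\Sigma$ of \cite{Tum09}, and we use the indices $h$ and $\Sigma$ interchangeably.

\begin{lemma}\label{lem:flux}
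For every potential and every 1-Lipschitz $h$, the map $\psi_0\mapsto\psi|_h$ extends from regular solutions to a contraction $U_h:\Hil_0\to\Hil_h$ with $U_hU_h^*=I$. Moreover,
\begin{equation}\label{defect}
\|\psi_0\|^2-\|U_h\psi_0\|_h^2=\lim_{T\to\infty}\Bigl(\int_{h\geq T}|\psi_T|^2+\int_{h\leq -T}|\psi_{-T}|^2\Bigr)\,.
\end{equation}
If $h$ is bounded below, then $\int_{h\geq T}|\psi_T|^2$ is nonincreasing in $T$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is bounded. By the divergence theorem $U_h$ is an isometry, so its range $\mathscr{R}$ is closed. We show that $\mathscr{R}=\Hil_h$.

Let $s$ be such that $\{h=s\}$ is a null set, which excludes at most countably many values. If $h(\vz)>s$, then by the Lipschitz condition no point of the graph lies in the causal past of $(s,\vz)$. So if the data of a regular solution at time $s$ are supported in $\{h>s\}$, its restriction vanishes outside $\{h>s\}$. The same holds for $\{h<s\}$. Data of these two kinds span a dense subspace of $L^2$. Hence multiplication by $1_{h>s}$ leaves $\mathscr{R}$ invariant.

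Now let $\chi\in C_c^\infty(M,\C^4)$, and let $\chi^{(s)}$ be the regular solution that equals $\cL\chi$ at time $s$. By Duhamel's formula,
\[
\chi|_h=\int\dd s\;1_{h>s}\,\chi^{(s)}|_h\,.
\]
The integrand lies in $\mathscr{R}$ for almost every $s$, and its norm is at most $\|(\cL\chi)_s\|$. So a vector orthogonal to $\mathscr{R}$ is orthogonal to every $\chi|_h$. These restrictions include all of $C_c^\infty(\R^3,\C^4)$, so $U_h$ is unitary.

For general $h$ and $a<b$, apply this to $h'=\max(a,\min(h,b))$. Since $\nabla h'=0$ almost everywhere outside $\{a<h<b\}$, regular solutions satisfy
\begin{equation}\label{trunc}
\|\psi_0\|^2=\bigl\|1_{a<h<b}\,\psi|_h\bigr\|_h^2+\int_{h\geq b}|\psi_b|^2+\int_{h\leq a}|\psi_a|^2\,.
\end{equation}
By monotone convergence $U_h$ is a contraction, and by density \eqref{trunc} extends to all $\psi_0\in\Hil_0$. This gives \eqref{defect} and, with $a<\inf h$, the monotonicity.

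Finally, let $\varphi\in\Hil_h$ vanish outside $\{a<h<b\}$, and put $\psi_0=U_{h'}^{-1}\varphi$. Then $\|\psi_0\|=\|\varphi\|_h$, and $U_h\psi_0$ agrees with $\varphi$ on $\{a<h<b\}$. Therefore $\scp{U_h^*\varphi}{\psi_0}=\|\varphi\|_h^2$, so that $\|U_h^*\varphi\|\geq\|\varphi\|_h$. As such $\varphi$ are dense and $U_h^*$ is a contraction, $U_h^*$ is an isometry.
\end{proof}

For $y=(y^0,\vy)$ and $s>0$, the future hyperboloid $\hyp_s(y)$ is the graph of $h_{s,y}(\vx)=y^0+(s^2+|\vx-\vy|^2)^{1/2}$.

\begin{lemma}\label{lem:Py}
For $\Sigma=\hyp_s(y)$, the projection $P_y:=U_\Sigma^*U_\Sigma$ does not depend on $s$, and
\begin{equation}\label{Py}
\|P_y\psi_0\|^2=\lim_{T\to\infty}\int_{|\vx-\vy|<T-y^0}|\psi_T|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $m_\delta(T)$ be the integral of $|\psi_T|^2$ over $|\vx-\vy|<T-y^0-\delta$. By Lemma~\ref{lem:flux}, applied to a cone, $m_\delta(T)$ is nondecreasing in $T$. It increases to $m_0(T)$ as $\delta\searrow0$. For fixed $\delta>0$ and large $T$,
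\[
m_\delta(T)\leq\int_{h_{s,y}<T}|\psi_T|^2\leq m_0(T)\,.
\]
By \eqref{defect} the middle term tends to $\|U_\Sigma\psi_0\|^2$. Since $\sup_\delta\sup_T m_\delta(T)=\sup_T m_0(T)$, the claim follows.
\end{proof}

\begin{defn}\label{def:complete}
A potential is \textbf{complete} if, for all $R>0$ and $\psi_0\in\Hil_0$,
\[
\lim_{t\to\infty}\int_{r\geq t-R}|\psi_t|^2=0\,.
\]
\end{defn}

\section{The Relativistic Flash Process}
\label{sec:process}

\subsection{Definition}

We keep the data of \cite[Sec.~4]{Tum09}: a rate $\lambda>0$, labels $i=1,\ldots,N$, seed flashes $x_{i,0}\in M$, a unit vector $\Psi\in\Hil_0^{\otimes N}$, and a profile function $\ell$. On the profile we make the same assumption as there.

\begin{ass}\label{ass:profile}
The function $\ell:[0,\infty)\to[0,1]$ is measurable, and $0<\int_0^\infty\ell(v)\,\ee^{\kappa v}\,\dd v<\infty$ for all $\kappa>0$.
\end{ass}

For $x\in\Sigma=\hyp_s(y)$, let $\Lambda_\Sigma(x)$ be multiplication by $\lambda\,\mathcal{N}_s\,\ell(\mathrm{dist}_\Sigma(x,\cdot))$ on $\Hil_\Sigma$, where
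\[
\mathcal{N}_s^{-1}=4\pi s^2\int_0^\infty\ell(v)\sinh^2(v/s)\,\dd v\in(0,\infty)\,.
\]
As $\Sigma$ is a hyperbolic space of curvature $-s^{-2}$, Tonelli's theorem gives $\int_\Sigma\dd^3x\,\Lambda_\Sigma(x)=\lambda I$, with $\dd^3x$ the Riemannian volume. All integrals of operators are meant in the weak sense. Put
\begin{equation}\label{Kdef}
K_y(x)=\ee^{-\lambda s/2}\,U_\Sigma^*\,\Lambda_\Sigma(x)^{1/2}\,U_\Sigma\qquad\text{for }x\in\Sigma=\hyp_s(y)\,,
\end{equation}
and $K_y(x)=0$ if $x$ is not in the timelike future of $y$. This is Tumulka's operator, with $U_\Sigma^{-1}$ replaced by the right inverse $U_\Sigma^*$, which always exists. For $f=(x_0,\ldots,x_n)$ write $K(f)=K_{x_{n-1}}(x_n)\cdots K_{x_0}(x_1)$, with $K(f)=I$ if $n=0$.

To describe sequences that end, we use a cemetery symbol $\diamond$, as \cite{Tum09} does in the non-relativistic setting. Let $\hat M=M\cup\{\diamond\}$. Let $\Omega$ be the set of families $(x_{i,k})_{1\leq i\leq N,\,k\geq1}$ in $\hat M$ such that $x_{i,k}=\diamond$ implies $x_{i,k+1}=\diamond$, with the product $\sigma$-algebra.

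\begin{defn}\label{def:process}
An \textbf{rGRWf process} is an $\Omega$-valued random variable $(X_{i,k})$ such that, for all $n_1,\ldots,n_N\geq0$ and all Borel sets $B\subseteq\prod_iM^{n_i}$,
\begin{equation}\label{law}
\Prob\bigl((X_{i,k})_{k\leq n_i}\in B\bigr)=\int_B\Bigl\|\bigotimes_{i=1}^NK(f_i)\,\Psi\Bigr\|^2\,\prod_{i=1}^N\prod_{k=1}^{n_i}\dd^4x_{i,k}\,,
\end{equation}
where $f_i=(x_{i,0},\ldots,x_{i,n_i})$.
\end{defn}

Formula \eqref{law} is the one in \cite{Tum09}. No rule for stopping has been added, since the probability of stopping is already determined by \eqref{law}.

\subsection{Existence Theorem}

\begin{thm}\label{thm:exist}
Under Assumption~\ref{ass:profile}, an rGRWf process exists for every potential, all seed flashes, and every $\Psi$. Its distribution is unique and equals $\scp{\Psi}{G(\cdot)\Psi}$ for a POVM $G$ on $\Omega$ that does not depend on $\Psi$. The probability that no flash follows the seeds is $\|\bigotimes_i(I-P_{x_{i,0}})\Psi\|^2$. The following are equivalent:
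\begin{itemize}
\item[(a)] The potential is complete.
\item[(b)] $U_h$ is unitary for every 1-Lipschitz $h$ that is bounded below.
\item[(c)] $U_\Sigma$ is unitary for every future hyperboloid $\Sigma$.
\item[(d)] For all seeds and all $\Psi$, almost surely every label has infinitely many flashes.
\end{itemize}
\end{thm}

We use two published facts. First, adjoints, products, and positive square roots of weakly measurable families of bounded operators on a separable Hilbert space are weakly measurable \cite[Sec.~3.1]{Tum09}. Second, if $Z$ is a standard Borel space and $G_n$ are POVMs on $Z^n$ with $G_{n+1}(B\times Z)=G_n(B)$, then there is a unique POVM on $Z^{\mathbb{N}}$ with marginals $G_n$ \cite{Tum08}.

\begin{lemma}\label{lem:abstract}
Let $(x,y)\mapsto K_y(x)$ be any weakly measurable family of bounded operators on $\Hil_0$ with $Q_y:=I-\int_M\dd^4x\,K_y(x)^*K_y(x)\geq0$ for all $y$. Then exactly one probability measure on $\Omega$ satisfies \eqref{law}, and it has the form $\scp{\Psi}{G(\cdot)\Psi}$. If $K$ is extended to $\hat M$ by
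\[
K_y(\diamond)=Q_y^{1/2}\,,\qquad K_\diamond(\diamond)=I\,,\qquad K_\diamond(x)=0\qquad(x,y\in M)\,,
\]
then \eqref{law} also holds for $B\subseteq\prod_i\hat M^{n_i}$, with $\dd^4x$ supplemented by a unit point mass at $\diamond$.
\end{lemma}

\begin{proof}
The extended family is weakly measurable, and $\int_{\hat M}K_y(x)^*K_y(x)=I$ for every $y\in\hat M$. Therefore, integrating $\|\bigotimes_iK(f_i)\Psi\|^2$ over the last entry of one $f_i$ just removes that entry. It follows that
\[
G_n(B)=\int_B\;\bigotimes_iK(f_i)^*K(f_i)\,,\qquad B\subseteq(\hat M^N)^n\,,
\]
are consistent POVMs. Let $G$ be their extension. It is concentrated on $\Omega$ because $K_\diamond(x)=0$. Integrating out surplus entries gives \eqref{law} for unequal $n_i$.

The events in \eqref{law} with $B\subseteq\prod_iM^{n_i}$ are closed under intersection. They generate the $\sigma$-algebra of $\Omega$, as $\{X_{i,k}=\diamond\}$ is the complement of $\{X_{i,k}\in M\}$. Hence they determine the measure.
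\end{proof}

\begin{proofthm}{thm:exist}
For regular $\chi$ and $\psi$, the matrix element $\scp{\chi_0}{K_y(x)\psi_0}$ is an integral over $\R^3$ of a function that is jointly measurable in $x$, $y$, and the integration variable. So it is measurable in $(x,y)$, and by density $K$ is weakly measurable. Using $U_\Sigma U_\Sigma^*=I$, the decomposition $\dd^4x=\dd s\,\dd^3x$ of the future of $y$, and Lemma~\ref{lem:Py}, we find
\[
\int_M\dd^4x\,K_y(x)^*K_y(x)=\int_0^\infty\!\dd s\,\ee^{-\lambda s}\,U_{\hyp_s(y)}^*\Bigl(\int_{\hyp_s(y)}\!\dd^3x\,\Lambda_{\hyp_s(y)}(x)\Bigr)U_{\hyp_s(y)}=P_y\,.
\]
Thus Lemma~\ref{lem:abstract} applies, with $K_y(\diamond)=I-P_y$. This proves all claims but the equivalence.

Since $\{h\geq T\}\subseteq\{r\geq T-h(0)\}$, Lemma~\ref{lem:flux} shows that (a) implies (b). Clearly (b) implies (c). Statement (c) says that $P_y=I$ for all $y$, which gives (a) by \eqref{Py} with $y=(R,0)$. It also gives (d), as then $K_y(\diamond)=0$ for all $y\in M$. If (c) fails, choose $y$ and a unit vector $\varphi$ with $P_y\varphi=0$. With all seeds at $y$ and $\Psi=\varphi^{\otimes N}$, almost surely no flash occurs, so (d) fails.
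\end{proofthm}

For complete potentials our process is thus exactly that of \cite{Tum09}. By \eqref{defect}, $U_h$ is unitary for all spacelike hyperplanes, so (c) shows that completeness does not depend on the Lorentz frame. If the time-reversed potential is complete as well, then \eqref{defect} shows that $U_h$ is unitary for \emph{all} 1-Lipschitz $h$. For non-interacting particles, this is the unitarity property assumed in \cite[Sec.~3]{Tum20}.

\section{Fields in Which the Flashes Never Cease}
\label{sec:work}

\subsection{The Work Criterion}

For $R>0$ let $S_R=\{t\geq0,\ |u|\leq R\}$ be the \emph{shell} around the light cone. Define
\begin{equation}\label{wdef}
w_R(t)=\sup\;\Bigl|\int_{s_1}^{s_2}\vE\bigl(s,\vz(s)\bigr)\cdot\dot\vz(s)\,\dd s\Bigr|\,,
\end{equation}
where the supremum is over $0\leq s_1\leq s_2\leq t$ and all $C^1$ curves $\vz:[s_1,s_2]\to\R^3$ with $|\dot\vz|<1$ and $(s,\vz(s))\in S_R$. It is finite and nondecreasing in $t$.

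\begin{ass}\label{ass:work}
In some Lorentz frame, \eqref{osgood} holds for every $R>0$.
\end{ass}

\begin{thm}\label{thm:work}
A potential that satisfies Assumption~\ref{ass:work} is complete. Hence the Dirac evolution to every future hyperboloid is unitary and, under Assumption~\ref{ass:profile}, the rGRWf process almost surely has infinitely many flashes of each label.
\end{thm}

For a regular solution $\psi$ put $\phi=\ii D_t\psi$. By \eqref{Dirac}, $\phi=(-\ii\val\cdot\vD+m\beta)\psi$ is the result of applying the kinetic energy operator to $\psi$.

\begin{lemma}\label{lem:energy}
If $\psi$ is regular and $\psi_0$ is supported in $\{r\leq R\}$, then for all $t\geq0$
\[
\|1_{u<R}\,\phi_t\|\leq\|\phi_0\|+w_R(t)\,\|\psi_0\|\,.
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $S$ be the part of $S_R$ up to time $t$. On the space of all regular solutions consider the Hermitian form
\[
B(\chi,\chi')=\int_S\dd^4x\;\chi^*(\val\cdot\vE)\chi'\,.
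\]
We claim that $|B(\chi,\chi)|\leq w_R(t)\|\chi_0\|^2$.

Let $(\rho,\vj)$ be the current of $\chi$, and let $\varepsilon>0$. The regularized Bohmian velocity field $\vv=\vj/(\rho+\varepsilon)$ is smooth and has $|\vv|<1$, so it has a global flow $s\mapsto\vz_\vx(s)$ with $\vz_\vx(0)=\vx$. Since $\partial_t(\rho+\varepsilon)+\nabla\cdot((\rho+\varepsilon)\vv)=0$, the flow transports the density $\rho+\varepsilon$. Therefore
\[
B(\chi,\chi)=\int\dd^3\vx\,\bigl(\rho(0,\vx)+\varepsilon\bigr)\int_0^t\dd s\;(1_S\vE)\bigl(s,\vz_\vx(s)\bigr)\cdot\dot\vz_\vx(s)\,.
\]
As $u$ is monotone along each trajectory, the times it spends in $S$ form an interval. So the inner integral has modulus at most $w_R(t)$. It vanishes for $|\vx|>2t+R$, and the claim follows as $\varepsilon\to0$. Because $B$ is Hermitian, polarization gives
\begin{equation}\label{Bbound}
|B(\chi,\chi')|\leq w_R(t)\,\|\chi_0\|\,\|\chi_0'\|\,.
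\end{equation}

From $[D_t,\vD]=\ii\vE$ we obtain
\begin{equation}\label{source}
\cL\phi=(\val\cdot\vE)\,\psi\,.
\end{equation}
Let $\chi$ be a regular solution with $\chi_t$ supported in $\{u<R\}$. Between the times $0$ and $t$, $\chi$ vanishes where $u>R$, and $\psi$ vanishes where $u<-R$. So \eqref{green} and \eqref{source} give
\[
\scp{\chi_t}{\phi_t}=\scp{\chi_0}{\phi_0}+B(\chi,\psi)\,.
\]
Now use \eqref{Bbound} and take the supremum over $\chi$ of norm 1.
\end{proof}

For any spinor field write $\psi_\pm=\frac12(1\pm\val\cdot\vn)\psi$. These are its outgoing and incoming parts. The two projections commute with $D_t$, and $\beta$ interchanges their ranges. The first assertion of the next lemma is an instance of Alinhac's ghost weight method \cite{Ali01}. The second rests on Gordon's decomposition of the current \cite{Gor28}.

\begin{lemma}\label{lem:gordon}
Let $\psi$ be regular and $\sigma=\Re(\ii\psi_+^*\beta\psi_-)$. For every $R>0$,
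\begin{equation}\label{ghost}
\int_0^\infty\dd t\;\|1_{|u|<R}\,\psi_{-,t}\|^2\leq R\,\|\psi_0\|^2\,.
\end{equation}
For all real $\eta=\eta(t)$ and $\zeta=\zeta(u)$ in $C_c^\infty(\R)$,
\begin{equation}\label{gordon}
\int\dd^4x\;\eta\zeta\,m|\psi|^2=2\,\Re\!\int\dd^4x\;\eta\zeta\,\psi_-^*\beta\phi_+-\int\dd^4x\;(\eta'\zeta+2\eta\zeta')\,\sigma\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(u)=\max(-R,\min(u,R))$. By current conservation,
\[
\frac{\dd}{\dd t}\int\theta(u)\,\rho=\int\theta'(u)\,(\rho-\vn\cdot\vj)=2\int_{|u|<R}|\psi_-|^2\,.
\]
Since $|\int\theta\rho|\leq R\|\psi_0\|^2$, this gives \eqref{ghost}.

The Dirac equation reads $m\beta\psi=\phi+\ii\val\cdot\vD\psi$. Multiply by $\psi^*\beta$ and take real parts. As the matrices $\ii\beta\alpha^k$ are Hermitian,
\begin{equation}\label{g1}
m|\psi|^2=\Re\psi^*\beta\phi+\tfrac12\nabla\cdot(\psi^*\ii\beta\val\psi)\,.
\end{equation}
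Next, $\psi^*\beta\phi=\psi_-^*\beta\phi_++\psi_+^*\beta\phi_-$, and by the product rule
\[
\psi_+^*\beta\phi_-=\ii\psi_+^*\beta D_t\psi_-=\partial_t(\ii\psi_+^*\beta\psi_-)+\phi_+^*\beta\psi_-\,.
\]
Hence
\begin{equation}\label{g2}
\Re\psi^*\beta\phi=2\,\Re\psi_-^*\beta\phi_++\partial_t\sigma\,.
\end{equation}
Furthermore,
\begin{equation}\label{g3}
\tfrac12\,\psi^*\ii\beta(\val\cdot\vn)\psi=\tfrac12\bigl(\ii\psi_-^*\beta\psi_+-\ii\psi_+^*\beta\psi_-\bigr)=-\sigma\,.
\end{equation}
Insert \eqref{g2} into \eqref{g1}, multiply by the Lipschitz function $\eta\zeta$, and integrate by parts. Since $\partial_t(\eta\zeta)=\eta'\zeta+\eta\zeta'$ and $\nabla(\eta\zeta)=-\eta\zeta'\vn$, we obtain \eqref{gordon} from \eqref{g3}.
\end{proof}

\begin{proofthm}{thm:work}
We work in the frame of Assumption~\ref{ass:work}. Let $\psi$ be regular with $\|\psi_0\|=1$, and let $R>1$ be so large that $\psi_0$ is supported in $\{r\leq R-1\}$. By density, and by monotonicity in $R$, it suffices to show that
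\[
p_\infty:=\lim_{t\to\infty}\int_{u\leq R-1}|\psi_t|^2
\]
vanishes. By Lemma~\ref{lem:flux} this is a decreasing limit. Thus $\int_{|u|\leq R-1}|\psi_t|^2\geq p_\infty$ for every $t\geq0$.

Choose $\zeta$ supported in $(-R,R)$ with $0\leq\zeta\leq1$, $|\zeta'|\leq2$, and $\zeta=1$ on $[1-R,R-1]$. Put
\[
g(t)=1+w_R(t)\,,\qquad b(t)=\|1_{|u|<R}\,\psi_{-,t}\|\,.
\]
Note that $\int_{|u|<R}|\sigma|\,\dd^3\vx\leq b(t)\leq1$. For nonnegative $\eta\in C_c^\infty((0,\infty))$, \eqref{gordon} and Lemma~\ref{lem:energy} yield
\begin{equation}\label{key}
m\,p_\infty\int\eta\,\dd t\leq C\int\eta\,g\,b\,\dd t+\int|\eta'|\,\dd t\,,\qquad C=2\|\phi_0\|+4\,.
\end{equation}
Since $g\geq1$ is monotone, the function $g^{-2}1_{[1,T]}$ has total variation at most 2. Apply \eqref{key} to its mollifications and pass to the limit. With $J(T)=\int_1^Tg^{-2}\,\dd t$, the Cauchy--Schwarz inequality and \eqref{ghost} give
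\[
m\,p_\infty\,J(T)\leq C\int_1^T\frac{b}{g}\,\dd t+2\leq C\sqrt{R\,J(T)}+2\,.
\]
By \eqref{osgood}, $J(T)\to\infty$. As $m>0$, it follows that $p_\infty=0$. The remaining statements follow from Theorem~\ref{thm:exist}.
\end{proofthm}

\subsection{Examples}

\begin{cor}\label{cor:examples}
A potential is complete, whatever its magnetic field, if $\vE$ is a finite sum of smooth fields of the following kinds:
\begin{itemize}
\item[(i)] static fields $-\nabla W(\vx)$ with $|W(\vx)|\leq C(1+r)^{1/2}$;
\item[(ii)] fields that, on each shell $S_R$, are bounded and have radial component $O(t^{-1/2})$;
\item[(iii)] plane waves $\vc'(t-\ve\cdot\vx)$, where $|\ve|=1$, $\vc\perp\ve$, and $\vc,\vc'$ are bounded.
\end{itemize}
\end{cor}

\begin{proof}
Since $w_R$ is subadditive in $\vE$, it suffices to show $w_R(t)=O(\sqrt t)$ in each case. For (i) this is immediate. Let $\vz$ be a curve as in \eqref{wdef}, with $t\geq1$.

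(ii) The times $s\leq R+1$ contribute a bounded amount. For the later times,
\[
\int|\dot\vz-\vn|^2\,\dd s\leq2\int(1-\vn\cdot\dot\vz)\,\dd s\leq4R\,,
\]
because $1-\vn\cdot\dot\vz$ is the derivative of $u$ along the curve. Now write $\vE\cdot\dot\vz=\vE\cdot\vn+\vE\cdot(\dot\vz-\vn)$ and use the Cauchy--Schwarz inequality.

(iii) Choose a unit vector $\vom$ with $\vom\cdot\vz(s_2)=|\vz(s_2)|$, and put $\vdel=\dot\vz-\vom$ and $d=|\ve-\vom|$. The integral $\int|\vdel\cdot\vom|=\int(1-\vom\cdot\dot\vz)$ is at most the increase of $u$, hence at most $2R$. As in (ii), it follows that $\int|\vdel|\leq2\sqrt{Rt}$. So $\int|\vdel\cdot\ve|\leq2R+2d\sqrt{Rt}$.

With $\mathbf{I}=\int\vc'(s-\ve\cdot\vz)\,\dd s$, the work is $\vom\cdot\mathbf{I}+O(\sqrt t)$. Moreover $|\vom\cdot\mathbf{I}|\leq d\,|\mathbf{I}|$, since $\mathbf{I}\perp\ve$. From $1-\ve\cdot\dot\vz=d^2/2-\vdel\cdot\ve$ we get
\[
\tfrac12d^2\,\mathbf{I}=\vc(s-\ve\cdot\vz)\Big|_{s_1}^{s_2}+\int\vc'(s-\ve\cdot\vz)\,(\vdel\cdot\ve)\,\dd s=O(1+d\sqrt t)\,.
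\]
Thus $d\,|\mathbf{I}|=O(\sqrt t)$ if $d\geq t^{-1/2}$. For smaller $d$ the same follows from $|\mathbf{I}|=O(t)$.
\end{proof}

Case (i) contains the potentials of \cite[Thm.~7]{Tum09}. Case (ii) contains all electric fields, however they depend on time, that fall off like $1/r$ near the light cone, as Coulomb and radiation fields do.

\section{Fields in Which the Flashes Can Cease}
\label{sec:sharp}

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(a)] Let $\va=0$, and let $V=V(r)$ be smooth on $\R^3$ and monotone in $r$. The potential is complete if and only if $\int_0^\infty\dd r/(1+V(r)^2)=\infty$.
\item[(b)] Let $V=0$ and $\va=-a(t)\ve_1$, with $a$ smooth and monotone on $[0,\infty)$, so that $\vE=a'(t)\ve_1$. The potential is complete if and only if $\int_0^\infty\dd t/(1+a(t)^2)=\infty$. If the integral converges, then $P_{(R,0)}\to0$ strongly as $R\to\infty$.
\item[(c)] Let $g:[0,\infty)\to[1,\infty)$ be nondecreasing. The statement ``every potential with $w_R=O(g)$ for each $R$ is complete'' is true if and only if $\int_0^\infty\dd t/g(t)^2=\infty$. The same holds within the class of static potentials.
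\end{itemize}
\end{thm}

For example, $V=(1+r^2)^{\kappa/2}$ is complete if and only if $\kappa\leq\frac12$. A homogeneous electric field of strength $(1+t)^{-\kappa}$ for $t\geq0$ is complete if and only if $\kappa\geq\frac12$. In a constant electric field, for any fixed $\Psi$, the probability that no flash follows seeds at $(R,0)$ tends to 1 as $R\to\infty$. So the conclusion of \cite[Thm.~7]{Tum09} is false for general smooth potentials, and finite sequences cannot be dispensed with in Theorem~\ref{thm:exist}.

The next two lemmas follow the patterns of Cook's method and of the adiabatic theorem, respectively.

\begin{lemma}\label{lem:radial}
In the setting of Theorem~\ref{thm:sharp}(a), if the integral converges, then the potential is not complete.
\end{lemma}

\begin{proof}
Fix a unit spinor $\xi$ with $\beta\xi=\xi$, and put $\xi_\pm=2^{-1/2}(1\pm\val\cdot\vn)\xi$. These spinors are orthonormal and satisfy
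\[
(\val\cdot\vn)\xi_\pm=\pm\xi_\pm\,,\qquad\beta\xi_\pm=\xi_\mp\,,\qquad\val\cdot\nabla\xi_\pm=\pm(\xi_++\xi_-)/r\,.
\]
For $\psi=r^{-1}\bigl(p(t,r)\xi_++q(t,r)\xi_-\bigr)$ we thus have $\cL\psi=r^{-1}(L_+\xi_++L_-\xi_-)$, where, with $\mu=m-\ii/r$,
\begin{equation}\label{radial}
L_+=(\partial_t+\partial_r+\ii V)p+\ii\bar\mu q\,,\qquad L_-=(\partial_t-\partial_r+\ii V)q+\ii\mu p\,.
\end{equation}
The spinor fields of this form make up a partial wave subspace, which the evolution in a spherically symmetric potential leaves invariant \cite[Sec.~4.6]{Tha92}.

By hypothesis $|V|\to\infty$. Choose $r_0\geq1$ such that $|V|\geq1$ on $[r_0,\infty)$; there $1/V$ is monotone. Choose $f\in C_c^\infty((-1,1))$ with $4\pi\int|f|^2=1$. For $t\geq r_0+1$ define an approximate solution $\psi$ by
\[
p=\ee^{\ii\theta(r)}f(t-r)\,,\qquad q=c(r)\,p\,,\qquad c=-\frac{\mu}{2V}\,,\qquad\theta'=-V+\frac{|\mu|^2}{2V}\,.
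\]
Then $\psi$ is supported in $\{|u|\leq1\}$, and $\|\psi_t\|\to1$. Substitution into \eqref{radial} gives $L_+=0$ and
\[
L_-=\ee^{\ii\theta}\Bigl(2cf'-c'f-\ii\frac{|\mu|^2}{2V}cf\Bigr)\,,\qquad|L_-|\leq C\,1_{|u|\leq1}\Bigl(\frac1{|V|}+\Bigl|\Bigl(\frac1V\Bigr)'\Bigr|\Bigr)\,.
\]
Here and below, $C$ is independent of the time $T\geq r_0+1$ that we now introduce.

Let $\chi=r^{-1}(\tilde p\,\xi_++\tilde q\,\xi_-)$ be the regular solution with $\chi_T=\psi_T$. By \eqref{green}, for all $t\geq T$,
\begin{equation}\label{cook}
\bigl|\scp{\chi_t}{\psi_t}-\|\psi_T\|^2\bigr|\leq C\int_{T-1}^\infty\dd r\,\Bigl(\frac1{|V|}+\Bigl|\Bigl(\frac1V\Bigr)'\Bigr|\Bigr)\int_{r-1}^{r+1}\dd s\,|\tilde q(s,r)|\,.
\end{equation}
By \eqref{ghost} with $R=1$, $\tilde q$ has norm at most $C$ in $L^2(\{s\geq0,\,|s-r|<1\},\dd s\,\dd r)$. So the term with $1/|V|$ is at most $C(\int_{T-1}^\infty V^{-2}\dd r)^{1/2}$.

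For the other term, integrate the equation $(\partial_t-\partial_r+\ii V)\tilde q=-\ii\mu\tilde p$ along incoming light rays, starting at time $r-1$. For $r\geq1$ and $|s-r|\leq1$,
\[
|\tilde q(s,r)|\leq|\tilde q(r-1,s+1)|+(m+1)\int_{r-1}^s\dd s'\,|\tilde p(s',r+s-s')|\,.
\]
By Minkowski's inequality and conservation of the norm, $\int_{r-1}^{r+1}|\tilde q(s,r)|^2\dd s\leq C$. Since $1/V$ is monotone, the term with $(1/V)'$ is therefore at most $C/|V(T-1)|$.

Thus the right side of \eqref{cook} tends to 0 as $T\to\infty$. For large $T$ we get $|\scp{\chi_t}{\psi_t}|\geq\frac12$ for all $t\geq T$. Hence $\liminf_{t\to\infty}\|1_{u\leq1}\chi_t\|\geq\frac12$.
\end{proof}

\begin{lemma}\label{lem:homog}
In the setting of Theorem~\ref{thm:sharp}(b), if the integral converges, then $P_{(R,0)}\to0$ strongly as $R\to\infty$.
\end{lemma}

\begin{proof}
After a rotation we may assume that $a$ increases to $+\infty$. The spatial Fourier transform $\hat\psi_t(k)$ evolves by the unitary $4\times4$ propagator $W(t,k)$ of the Hamiltonian
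\[
H=(k_1+a(t))\,\alpha^1+\nu\,\Gamma\,,\qquad\nu\,\Gamma=k_2\alpha^2+k_3\alpha^3+m\beta\,,\qquad\nu=(k_2^2+k_3^2+m^2)^{1/2}\,.
\]
The matrix $\Gamma$ is Hermitian, has square $I$, and anticommutes with $\alpha^1$. So the sign of $H$ is
\[
Z=\alpha^1\cos\vartheta+\Gamma\sin\vartheta\,,\qquad\cot\vartheta=(k_1+a(t))/\nu\,,\qquad\vartheta\in(0,\pi)\,,
\]
and $\vartheta$ decreases to 0 as $t\to\infty$. Since $Z$ commutes with $H$, we have $\|\partial_t(W^*ZW)\|=\|\partial_tZ\|=|\partial_t\vartheta|$. Hence $W^*ZW$ converges to a Hermitian matrix $Z_\infty(k)$ with square $I$, and the error at time $t$ is at most $\vartheta$. As also $\|Z-\alpha^1\|\leq\vartheta$,
\[
\|W^*\alpha^1W-Z_\infty\|\leq2\vartheta\,.
\]

Let $\hat\psi_0\in L^2$ have compact support and satisfy $Z_\infty\hat\psi_0=\pm\hat\psi_0$. Such vectors span a dense subspace. On the support, $\vartheta\leq C/a(t)$ for large $t$. Consequently
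\[
A:=\int_0^\infty\dd t\,\|(1\mp\alpha^1)\psi_t\|^2<\infty\,.
\]
Let $\theta_R(v)=\max(0,\min(v/R,1))$. Current conservation and $(1\mp\alpha^1)^2=2(1\mp\alpha^1)$ give, first for regular solutions and then by density,
\[
\int\theta_R(T\mp x^1)\,|\psi_T|^2\leq\int\theta_R(\mp x^1)\,|\psi_0|^2+\frac1{2R}\int_0^T\dd t\,\|(1\mp\alpha^1)\psi_t\|^2\,.
\]
On $\{r<T-R\}$ the weight on the left equals 1. By \eqref{Py},
\[
\|P_{(R,0)}\psi_0\|^2\leq\int\theta_R(\mp x^1)\,|\psi_0|^2+\frac{A}{2R}\,,
\]
which tends to 0 as $R\to\infty$.
\end{proof}

\begin{proofthm}{thm:sharp}
In (a) we have $w_R(t)\leq|V(t+R)-V(0)|$, and in (b) we have $w_R(t)\leq|a(t)-a(0)|$. So Theorem~\ref{thm:work} gives completeness when the respective integral diverges. The converse statements are Lemmas~\ref{lem:radial} and \ref{lem:homog}.

In (c), ``if'' is Theorem~\ref{thm:work}. Suppose that $\int g^{-2}<\infty$. Let $\tilde g$ equal $g(0)$ on $[0,1]$ and $g$ elsewhere. Let $\varrho$ be a smooth probability density supported in $[\frac14,\frac12]$, and put
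\[
V(r)=\int\varrho(v)\,\tilde g(vr)\,\dd v\,.
\]
This function is smooth, nondecreasing, and constant near 0, and $\tilde g(r/4)\leq V(r)\leq g(r/2)$. By (a), it is a static potential that is not complete. Yet $w_R(t)\leq V(t+R)\leq g(t)$ for $t\geq R$.
\end{proofthm}

\section{Outlook}

\subsection{Curved Space-Times}

The abstract existence theorem \cite[Thm.~6]{Tum09} applies to curved space-times, but it takes the unitarity of the evolution to hyperboloids as a hypothesis. The proof of Lemma~\ref{lem:abstract} works on any space-time, so contractions suffice if sequences may end. Unitarity itself can be proved in the following case. Here hyperboloids are the level sets of the timelike distance from a point, and $\Hil_\Sigma$ is again defined by the flux.

\begin{thm}\label{thm:static}
Let $(X,\gamma)$ be a connected, complete Riemannian spin 3-manifold, and let $\Phi$ be a smooth function on $X$ with $\inf\Phi>0$. Give $\R\times X$ the metric $\Phi^2(\dd t^2-\gamma)$. Define $w_R$ by \eqref{wdef}, with $r$ the $\gamma$-distance from a fixed point and with speeds measured by $\gamma$. If \eqref{osgood} holds for all $R$, in particular if there is no external field, then the Dirac evolution from $t=0$ to every future hyperboloid is unitary.
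\end{thm}

\begin{proof}
By the conformal covariance of the Dirac operator, multiplying the spinor by $\Phi^{3/2}$ turns the Dirac equation into \eqref{Dirac}, with $\nabla$ the spin connection of $\gamma$ and $m\Phi$ in place of $m$. Fluxes are unchanged. The proofs of Lemmas~\ref{lem:flux}, \ref{lem:energy}, and \ref{lem:gordon} and of Theorem~\ref{thm:work} use only the following properties of space, all of which hold on $X$:
\begin{itemize}
\item Closed balls are compact, and solutions propagate with speed at most 1.
\item Clifford multiplication and $\beta$ are parallel and, like the connection, independent of $t$.
\item The function $r$ is Lipschitz, with $|\nabla r|=1$ almost everywhere. (No derivative of $\vn$ was taken.)
\end{itemize}
The mass term does not depend on $t$, so \eqref{source} is unchanged, and \eqref{key} holds with $m\inf\Phi$ in place of $m$. Thus $U_h$ is unitary for every 1-Lipschitz $h:X\to\R$ that is bounded below.

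The space-time is globally hyperbolic, so the timelike distance from a point $y$ is finite and continuous. Along each line $\R\times\{\vx\}$ it increases strictly from 0 to $\infty$ once the line has entered the future of $y$. So each positive level set is the graph of a function $h\geq y^0$. By the reverse triangle inequality the graph is achronal, which means that $h$ is 1-Lipschitz.
\end{proof}

\subsection{Other Approaches}
\label{sec:other}

\underline{\textit{Tumulka}} \cite{Tum09} obtains unitarity by combining Bohmian trajectories with the flux-across-surfaces theorem of D\"urr and Pickl \cite{DP03}. That theorem is the source of his hypotheses on the potential. We have taken over the use of trajectories, but apply it to the work rather than the flux, and we need no scattering theory.

\medskip

\underline{\textit{Castrigiano, De Rosa, and Moretti}} \cite{CDM26} show, using non-stationary phase, that the free Dirac current defines a normalized projection-valued measure on every maximal achronal set. Lemma~\ref{lem:flux} and Theorem~\ref{thm:work} give a counterpart in external fields. The Cauchy problem on Lipschitz surfaces, which is behind Lemma~\ref{lem:flux}, goes back for wave equations to H\"ormander \cite{Hor90}.

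\medskip

\underline{\textit{Bessonov and Denisov}} \cite{BD23} study time-independent Dirac systems on the half-line. They show that wave operators relative to the massless evolution exist if and only if the spectral measure satisfies the Szeg\H{o} condition, and they characterize the potentials for which it does. The radial equations \eqref{radial} are of this type. Theorem~\ref{thm:sharp}(a) should be seen as an instance of the phenomenon they describe, and it can presumably also be derived from their criterion. Their spectral method does not address time-dependent fields or fields without symmetry.

\medskip

\underline{\textit{Herdegen}} \cite{Her95} treats the Dirac evolution between hyperboloids inside the light cone for a class of long-range potentials. Decay in null directions has been studied by \underline{\textit{Finster and Reintjes}} \cite{FR17} for a plane electromagnetic wave, and by \underline{\textit{Treude}} \cite{Tre14} in certain asymptotically flat static space-times.

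\subsection{What Remains Open}

Condition \eqref{osgood} is optimal as a bound on the work, and it is necessary and sufficient in the two families of Theorem~\ref{thm:sharp}. We do not claim that it is necessary for each individual field, and we have no explicit characterization of all complete potentials. Like \cite{Tum09}, we have treated only smooth potentials and non-interacting particles.

\end{document}
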